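\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{When does variability in energy help?\\ Exact efficiency of energy-consuming random walkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of agents that explore a lattice and head home as their energy runs out suggest that uniformly distributed energy budgets give more visited sites per consumed energy (efficiency) than equal budgets, unless the exploration parameter $\beta$ is large. We treat this problem rigorously on a square lattice of large side $L$. For interacting agents at finite density, with a moderately heterogeneous distribution of homes, we prove that the ratio of the two efficiencies diverges. It is of order $\ln L$ at every fixed $\beta$, and it is $L^{2b+o(1)}$ when $\beta\simeq b\ln L$ with $b<1/2$. Without interactions, and for any interaction strength in a dense homogeneous city, we obtain the leading term of the efficiency for a general budget distribution. In the first case the advantage of uniform budgets ends at $\beta\simeq(e/2)\ln L$, and equal budgets become optimal at $\beta\simeq2\ln L$. In the second case uniform budgets lose only in a bounded interval of $b$, which disappears at a finite interaction strength. In both cases the gain in the entropy of return times vanishes as $L\to\infty$. The solution extends to all higher dimensions.
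\end{abstract}

\maketitle

\section{Introduction}\label{S1}

A traveler has to balance the search for new places against the need to get back home. Models built on exploration and return reproduce many regularities of human mobility \cite{Song,Barbosa}, and travel data indicate that a limited energy budget is one of the factors that set this balance \cite{Kolbl}. It is then natural to ask how the efficiency of movements in a city \cite{Biazzo1,Biazzo2} depends on the way energy is shared among its inhabitants.

Ghasemi Nezhadhaghighi and Ramezanpour \cite{GR} introduced a model for this question. Their agents pay a traffic-dependent cost for each step, and a parameter $\beta$ controls how strongly the remaining energy favors exploration. In simulations with $L\le40$, uniformly distributed budgets were more efficient than equal ones for $\beta$ below about $4$, and they usually gave less uncertain return times. A one-dimensional mean-field argument in the same paper suggests that a walker needs $\beta\propto\ln L$ to spread over the system. A later numerical study \cite{GKHR} considers another movement rule, with unlimited energy. To our knowledge there is no derivation of the effect of variability, of its size, or of the point where it ends.

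More is known about single walkers. The number of sites visited by a simple random walk was found by Dvoretzky and Erd\H{o}s \cite{DE}. It has also been studied for mortal walkers \cite{Yuste}, for resetting walkers \cite{Biroli}, and for a constant homeward bias on a chain, where it grows logarithmically \cite{Das}. Free and confined regimes of a one-dimensional walk with a vanishing drift were established in Ref.~\cite{BenAri}, and the lifetime of a walker with a renewable energy store was obtained in Ref.~\cite{Wade}. These works do not involve congestion or a bias controlled by the energy.

Here we analyze the two-dimensional model of Ref.~\cite{GR} for large $L$. The main point is that, for $\beta\simeq b\ln L$, an agent moves freely until its energy falls to a fraction $1/b$ of the mean budget and discovers almost nothing afterwards. This fraction acts as a fixed charge on every agent. Variability helps by lifting some agents above the charge, and also by removing others early from the traffic. We turn this picture into exact asymptotic formulas, which locate the end of the effect and identify the best distribution of budgets.

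The model is defined in Sec.~\ref{S20}. Section~\ref{S21} relates the efficiency to the duration of free motion, for arbitrary interactions. Section~\ref{S22} solves an effective model that is exact without interactions and in a dense homogeneous city. Section~\ref{S23} treats the regime dominated by return, at finite density. Section~\ref{S3} summarizes the results and their limits.

\section{Results and Discussion}\label{S2}

\subsection{Model}\label{S20}

There are $M=\rho N$ agents, with $\rho\ge1$, on a periodic square lattice of $N=L^2$ sites, with $L$ even. Site $a$ is the home of $M_a$ agents. Agent $i$ starts from its home $O_i$ with energy $E_i(0)=u_i\bar E$. As in the simulations of Ref.~\cite{GR}, $\bar E=N$ and a step without traffic costs one unit. The $u_i$ are independent samples of a fixed, bounded, positive variable $u$ with $\langle u\rangle=1$ and $\langle u^{-1/2}\rangle<\infty$. The two main cases are the delta distribution (D), $u=1$, and the uniform distribution (U) on $(0,2)$.

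At time $t$ agent $i$ makes a return step with probability
\begin{equation}\label{r}
r_i(t)=\frac{1}{1+e^{\beta E_i(t)/\bar E}},
\end{equation}
and otherwise moves to a uniformly chosen neighbor. A return step leads to the neighbor with the smallest Euclidean distance from home, with ties broken uniformly. Given the present state, the agents choose independently. If $J_l(t)$ agents cross the directed link $l$ in this step, each of them pays
\begin{equation}\label{tau}
\tau_l(t)=1+h\left(\frac{J_l(t)}{\rho+\kappa\rho_l}\right)^{\mu}.
\end{equation}
Here $h,\kappa\ge0$ and $\mu\ge2$ are fixed, and $\rho_l$ is the mean of $M_a$ over the two ends of $l$. The boundary condition, the tie-breaking rule and the use of directed links fix details left open in Ref.~\cite{GR}.

An agent stops at the first time $T_i$ at which it is at home with negative energy. By then it has visited $V_i$ distinct sites and consumed the energy $\Delta E_i$. The efficiency is
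\begin{equation}
\eta=\frac1M\sum_i\left\langle\frac{V_i}{\Delta E_i}\right\rangle .
\end{equation}
The entropy production $S$ is the Shannon entropy of $T_i$ for given homes and budgets, averaged over agents and budgets.

We let $L\to\infty$ with $\beta\ge0$ and
\begin{equation}
\beta/\ln L\to b\in[0,\infty].
\end{equation}
A fixed $\beta$ corresponds to $b=0$. We drop the index $i$ when possible. The displacement from home is $Z(t)$, its Euclidean length on the torus is $|Z(t)|\le L$, and $t^0$ is the first time with negative energy. Since each step costs at least one unit, $r(t)$ never decreases, and
\begin{equation}\label{basic}
t^0\le E(0)+1,\qquad V\le T\le\Delta E,\qquad \Delta E>E(0).
\end{equation}
To define $Z(t)$ at all times, we let a stopped agent walk on with frozen energy, without contributing to the flows or to $V$. The letters $c,C$ denote positive constants independent of $L$ and $\rho$, and $x_+=\max(x,0)$. ``With high probability'' means with probability tending to one.

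We use two classical facts about the simple random walk on $\mathbb Z^2$. First, the number $R(n)$ of sites visited in $n$ steps satisfies $R(n)\ln n/(\pi n)\to1$ in mean square \cite{DE}. Second, its propagator obeys $\sum_{j\le n}p_j(0)=\pi^{-1}\ln n+O(1)$ and the Gaussian bounds \cite{LL,Barlow}
\begin{equation}\label{gauss}
p_n(z)\le\frac Cn e^{-c|z|^2/n},\qquad
p_n(z)+p_{n+1}(z)\ge\frac cn e^{-C|z|^2/n},
\end{equation}
where the lower bound holds for $|z_1|+|z_2|\le n$.

\subsection{Free and confined motion}\label{S21}

The estimates in this section hold for any given homes and budgets. They are uniform in $h$ and $\rho$, because they use only the fact that a step costs at least one unit.

\subsubsection{Confinement}

Let $\sigma$ be a stopping time with $r(\sigma)\ge r_0$. Conditionally on the history up to $\sigma$,
\begin{equation}\label{A1}
\big\langle e^{r_0|Z(\sigma+n)|/8}\big\rangle\le\frac{129}{r_0^2}
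\qquad\text{for } n\ge\frac{8|Z(\sigma)|}{r_0}.
\end{equation}
We prove this by a drift argument of the standard kind \cite{Hajek}. An exploration step from $z$ raises the mean of $|z|^2$ by at most one. A return step lowers $|z|^2$ by $2\max(|z_1|,|z_2|)-1\ge|z|-1$. After time $\sigma$ the mean change of $|z|^2$ is therefore at most $1-r_0|z|$. By concavity of the square root, the mean change of $|z|$ is at most $-r_0/4$ whenever $|z|\ge2/r_0$.

Put $Y=e^{r_0|z|/8}$. Since $e^x\le1+x+x^2$ for $|x|\le1$, a step from $|z|\ge2/r_0$ multiplies the mean of $Y$ by at most $1-r_0^2/64$. A step from $|z|<2/r_0$ ends with $Y<2$. After $n$ steps the mean of $Y$ is thus at most $e^{r_0|Z(\sigma)|/8-nr_0^2/64}+128/r_0^2$, which gives Eq.~(\ref{A1}).

The final trip home is short. Conditionally on the history up to $t^0$,
\begin{equation}\label{A2}
\langle T-t^0\rangle\le C\,(1+|Z(t^0)|)\le CL.
\end{equation}
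Indeed, $r(t)\ge1/2$ after $t^0$, so the drift brings the agent into the disk $|z|<4$ in a mean time at most $8|Z(t^0)|$. From there it reaches home within five steps with probability at least $2^{-5}$. If it fails, it is still within distance $9$, and the argument can be repeated.

For $\sigma\le t^0$, the number $V_\sigma$ of sites visited between $\sigma$ and $T$ then satisfies
\begin{equation}\label{A3}
\langle V_\sigma\rangle\le C\left[\left(\frac{\ln L}{r_0}\right)^2+\frac{|Z(\sigma)|}{r_0}\right].
\end{equation}
This is trivial for $r_0<1/L$. Otherwise, the right side accounts for the first $8|Z(\sigma)|/r_0$ steps and for all sites within distance $48\ln L/r_0$ of home. At each later time the agent is outside this disk with probability at most $129L^{-4}$, by Eq.~(\ref{A1}). The times up to $L^4$ therefore add a bounded amount. The event $T>L^4$ has probability at most $CL^{-2}$ by Eqs.~(\ref{basic}) and (\ref{A2}), and it adds at most $N$ sites.

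\subsubsection{Comparison with a simple random walk}

Select some agents $j$, and for each of them a window of $n_j$ consecutive steps and a cap $\hat r_j>0$. In the \emph{capped} process, $r_j(t)$ is replaced by $\min(r_j(t),\hat r_j)$ inside the window. This process can be coupled to agree with the true one until a cap first takes effect. In the \emph{free} process, $r_j(t)$ is replaced by zero inside the window. All other rules are unchanged. From any initial state, for any $q>1$ and any function $Y\ge0$ of the trajectories,
\begin{equation}\label{B1}
\langle Y\rangle_{\rm cap}\le
\exp\Big(C_q\sum_jn_j\hat r_j^2\Big)\,\langle Y^q\rangle_{\rm free}^{1/q}.
\end{equation}
If all caps are at most $1/2$, then for any event $B$ we also have
\begin{equation}\label{B2}
P_{\rm cap}(B)\ge\exp\Big(-C\sum_jn_j\hat r_j^2\Big)\,P_{\rm free}(B)^2 .
\end{equation}

To see this, note that the energies are functions of the trajectories. The likelihood ratio $\Lambda=dP_{\rm cap}/dP_{\rm free}$ is then a product of one factor $1+\xi$ for each step in a window, with $-\hat r_j\le\xi\le3\hat r_j$ and $-1\le\xi\le3$. In the free process, given the past, the variables $\xi$ of one time step are independent and have mean zero. Hence $\langle(1+\xi)^p\rangle\le1+C_p\hat r_j^2$ and $\langle\Lambda^p\rangle_{\rm free}\le\exp(C_p\sum_jn_j\hat r_j^2)$. This holds for $p>1$, and for $p=-1$ if the caps are at most $1/2$. Equation~(\ref{B1}) is now H\"older's inequality. Equation~(\ref{B2}) is the Cauchy--Schwarz inequality applied to $(1_B\Lambda^{1/2})\Lambda^{-1/2}$.

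We also need the range of a simple random walk on the torus. For fixed $K$,
\begin{equation}\label{range}
\frac{\ln N}{N}\max_{n\le KN}\Big|R(n)-\frac{\pi n}{\ln N}\Big|\to0
\quad\text{in mean square}.
\end{equation}
We follow the method of Ref.~\cite{DE}. On the torus, let $\tilde p_j$ be the probability of being at the origin at time $j$, and $\gamma_k$ the probability of no return in $k$ steps. Then $\langle R(n)\rangle=\sum_{k\le n}\gamma_k$. Summing Eq.~(\ref{gauss}) over periodic images gives $\tilde p_j\le p_j(0)+C/N$. Moreover, the torus range never exceeds the planar range. Decomposing at the last visit to the origin, we get for $2\le k\le KN$
\[
1=\sum_{j=0}^{2k}\tilde p_j\gamma_{2k-j}
\le\gamma_k\sum_{j\le k}\tilde p_j+\frac Ck\langle R(k)\rangle
\le\gamma_k\Big(\frac{\ln k}{\pi}+C\Big)+\frac{C}{\ln k}.
\]
So $\gamma_k\ge(\pi-o(1))/\ln k$. For $n$ proportional to $N$, the nonnegative difference between the planar and torus ranges therefore has mean $o(N/\ln N)$. This gives convergence in probability at each fixed $n/N$. Monotonicity in $n$ makes it uniform, and domination by the planar range gives convergence in mean square.

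\subsubsection{Efficiency and the duration of free motion}

Let $t^*$ be the first time at which $r(t)>1/L$. It is the time at which the energy drops below $\bar E\ln(L-1)/\beta$. Our first result is that, for $0<b\le\infty$ and arbitrary homes, density and interaction strength,
\begin{equation}\label{reduction}
\eta=\frac{\pi}{\ln N}\left[\frac1M\sum_i\left\langle\frac{t_i^*}{\Delta E_i}\right\rangle+o(1)\right].
\end{equation}

For the proof, fix $0<\delta\le1/2$ and let $t'$ be the first time at which $r(t)>L^{\delta-1}$. For large $L$ we have $t^*\le t'\le t^0$, and we split the trajectory into three stages.

Before $t^*$, we apply Eq.~(\ref{B1}) with $q=2$, cap $1/L$ and a window of $KN$ steps, where $K$ exceeds the largest value of $u$. The exponential factor is bounded. By Eq.~(\ref{range}), the number of sites visited in this stage differs from $\pi t^*/\ln N$ by $o(N/\ln N)$ in absolute mean.

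Between $t^*$ and $t'$, the energy lies in an interval of length $(\delta/b+o(1))N$, so there are at most $(\delta/b+o(1))N$ steps. We divide them into blocks of $L$ steps and use Eq.~(\ref{B1}) with cap $L^{\delta-1}$. Each block contributes at most $CL/\ln L$ sites on average. The whole stage contributes at most $C(\delta/b+o(1))N/\ln N$.

After $t'$, Eq.~(\ref{A3}) gives $O(L^{2-\delta})$ sites on average. Since $\delta$ is arbitrary,
\[
\Big\langle\Big|V-\frac{\pi t^*}{\ln N}\Big|\Big\rangle=o\Big(\frac{N}{\ln N}\Big),
\]
uniformly in the budgets. Dividing by $\Delta E>uN$ proves Eq.~(\ref{reduction}) for the agents with $u$ above any fixed $u_1>0$.

For the other agents we take $\delta=1/2$ and use the block estimate from time zero. This gives $\langle V\rangle\le C(uN/\ln N+L^{3/2})$. Together with $V\le\Delta E$ it implies, for given $u$,
\[
\Big\langle\frac V{\Delta E}\Big\rangle
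\le\frac C{\ln N}+C\min\Big(1,\frac{L^{-1/2}}u\Big)
\le\frac C{\ln N}+CL^{-1/4}u^{-1/2}.
\]
Also $t^*\le\Delta E$. These agents thus contribute at most $[CP(u<u_1)+o(1)]/\ln N$ to either side of Eq.~(\ref{reduction}). Letting $u_1\to0$ completes the proof.

\subsection{An effective model}\label{S22}

\subsubsection{The dense limit and its solution}

Consider a single walker whose step at time $t$ costs
\begin{equation}\label{eff}
1+gA(t)^\mu,\qquad A(t)=P(T>t),\qquad g=\frac{h}{[4(1+\kappa)]^\mu}.
\end{equation}
The probability $A(t)$ includes the average over budgets. It depends only on earlier costs, so the model is defined recursively. It is a two-dimensional counterpart of the effective model of Ref.~\cite{GR}, in which flows are replaced by their means.

For $h=0$ this model is exact, whatever the homes and the density. For $h>0$ it is exact in a homogeneous city, $M_a=\rho$, when $\rho\to\infty$ before $L\to\infty$. In that limit we add to each budget an independent uniform number in $(0,1)$. This is less than the cost of one step, and its only role is to exclude energies that are exactly zero.

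To verify the limit, couple every agent to an independent effective walker with the same home, budget and random numbers. Suppose that up to time $t$ a fraction $1-o(1)$ of the pairs have followed the same paths, and that all earlier costs differ from Eq.~(\ref{eff}) by $o(1)$, in probability. The energies in such pairs differ by $o(1)$. Equation~(\ref{r}) is continuous and the effective energy has no atom at zero, so a fraction $1-o(1)$ of the pairs make the same stopping decision and the same next move. The law of large numbers and the symmetries of the torus give $J_l(t)/\rho\to A(t)/4$ on each of the $4N$ links. This is the cost in Eq.~(\ref{eff}), and the induction is complete. At fixed $L$ the mean of $T$ is bounded, while $V/\Delta E$ and $t^*/\Delta E$ are at most one. Both averages in Eq.~(\ref{reduction}) therefore converge to those of the effective model.

We can now state the main formula. Let $F(x)=P(u>x)$ and $u_0=1/b$. In the effective model, for every $g\ge0$ and $0<b\le\infty$,
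\begin{equation}\label{main}
\lim_{L\to\infty}\frac{\ln N}{\pi}\,\eta=\Phi\equiv
\left\langle\frac1u\int_0^{(u-u_0)_+}\frac{dx}{1+gF(x)^\mu}\right\rangle .
\end{equation}

Let $W(t)$ be the sum of the costs (\ref{eff}) before time $t$. Each cost lies in $[1,1+g]$. A walker with $uN>W(t)$ is still active at time $t$. By Eq.~(\ref{A2}), a walker stays active for more than $L^{3/2}$ steps after $t^0$ with probability at most $CL^{-1/2}$. Hence
\[
F\Big(\frac{W(t)}N\Big)\le A(t)\le F\Big(\frac{W(t)}N-CL^{-1/2}\Big)+CL^{-1/2}.
\]
The number of steps needed to spend the energy $yN$ is the sum of $[W(t+1)-W(t)]/[1+gA(t)^\mu]$ over these steps. After division by $N$, it lies between two Riemann sums of monotone functions with mesh $O(1/N)$. Both converge to $\int_0^ydx/[1+gF(x)^\mu]$. The time $t^*$ corresponds to $y\to(u-u_0)_+$. Finally, $\langle\Delta E-uN\rangle\le CL$ by Eq.~(\ref{A2}). Equation~(\ref{main}) follows from Eq.~(\ref{reduction}) by bounded convergence.

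\subsubsection{Uniform versus equal budgets}

Put $w=u_0/2=1/(2b)$. For the uniform distribution $F(x)=1-x/2$. Exchanging the two integrations in Eq.~(\ref{main}) gives, for $w<1$,
\begin{equation}\label{UD}
\Phi_D=\frac{(1-2w)_+}{1+g},\qquad
\Phi_U=\int_0^{1-w}\frac{-\ln(y+w)}{1+g(1-y)^\mu}\,dy.
\end{equation}
For $1/2<b\le1$ we have $\Phi_U>0=\Phi_D$, so $\eta_U/\eta_D$ diverges. Section~\ref{S23} shows that it also diverges for $b\le1/2$. It remains to consider $b>1$.

Without interactions $\Phi_U=1-w+w\ln w$, and therefore
\begin{equation}\label{ratio}
\frac{\eta_U}{\eta_D}\to1+\frac{1-\ln(2b)}{2(b-1)}\qquad(h=0,\ 1<b<\infty).
\end{equation}
Uniform budgets win below, and lose above, the threshold
\begin{equation}\label{betac}
\beta_c\simeq\frac e2\ln L .
\end{equation}

Interactions change this picture. There is a number $0<g_c<\infty$, depending only on $\mu$, with the following properties.

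(i) For $0<g<g_c$, we have $\Phi_U<\Phi_D$ exactly on an interval $b_-<b<b_+$, where $e/2<b_-<b_+<\infty$. Uniform budgets win on both sides of this interval.

(ii) For $g>g_c$, uniform budgets win for every $b\in[0,\infty]$.

To prove this, consider for $0\le w\le1/2$
\[
G(w,g)=(1+g)(\Phi_U-\Phi_D)=\int_0^1k_g(y)\,[-\ln(y+w)]_+\,dy-1+2w,
\]
where $k_g(y)=(1+g)/[1+g(1-y)^\mu]$. The function $G$ is continuous, strictly convex in $w$ and strictly increasing in $g$. At $g=0$ it equals $w(1+\ln w)$. So for $g>0$ it is positive at $w=0$ and for $w\ge1/e$. Its minimum over $w$ is continuous and strictly increasing in $g$, and it is negative at $g=0$. Both statements follow if this minimum is positive for large $g$.

As $g\to\infty$, $k_g(y)$ increases to $(1-y)^{-\mu}\ge1+2y$. Replace $k_g$ by $\min(k_g,1+2y)$, which can only lower $G$. The result converges uniformly in $w$, because $[-\ln(y+w)]_+\le-\ln y$. Its limit is
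\[
\frac12-w+\frac32w^2+w(1-w)\ln w\ \ge\ \frac13-\frac2e\cdot\frac{2}{3\sqrt3}\ >\ 0 .
\]
Here we used $\sqrt w\,|\ln w|\le2/e$ and $\sqrt w\,(1-w)\le2/(3\sqrt3)$. This proves that $g_c$ is finite.

The simulations of Ref.~\cite{GR} with constant link capacities found exceptions to the advantage of uniform budgets only at large $\beta$ and small $h$, in line with (i) and (ii). For $L=40$, Eq.~(\ref{betac}) gives $\beta_c\approx5$, to be compared with the value near $4$ reported there. This comparison is only indicative, since we do not control the finite-size corrections.

\subsubsection{The best distribution of budgets}

For $g=0$, Eq.~(\ref{main}) reads $\Phi=\langle(1-u_0/u)_+\rangle$. Its supremum over all admissible distributions is
\begin{equation}\label{opt}
\sup\Phi=
\begin{cases}
b/4,&0<b\le2,\\
1-1/b,&2\le b<\infty .
\end{cases}
\end{equation}
For $b<2$ we use $(1-u_0/u)_+\le u/(4u_0)$, which follows from $(u-2u_0)^2\ge0$. The bound is approached by giving $u=2/b$ to a fraction close to $b/2$ of the agents and very little to the rest. It is strictly larger than $\Phi_D$. For $b\ge2$ we use $(1-u_0/u)_+\le1-u_0+u_0(u-1)$. For positive $u$, equality holds only at $u=1$, so equal budgets are the unique optimum. Thus, without interactions, some form of variability increases $\Phi$ if and only if $b<2$.

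Strong congestion removes this restriction. Give a budget close to $1/f$ to a fraction $f$ of the agents and very little to the rest. Then $\Phi$ approaches $f(1-fu_0)_+/(1+gf^\mu)$. For $u_0<1$, the derivative of this expression at $f=1$ has the sign of $(1-u_0)[1-g(\mu-1)]-u_0(1+g)$. For $u_0\ge1$, any $f<1/u_0$ improves on $\Phi_D=0$. So for $g\ge1/(\mu-1)$ equal budgets are not optimal at any finite $b>0$.

\subsubsection{Entropy production}

In the effective model with $b<\infty$, the entropy $S$ tends to a constant that does not depend on $b$, $g$ or the budget distribution. In particular,
\begin{equation}\label{entropy}
S_U-S_D\to0 .
\end{equation}
For a given budget, $t^0$ is deterministic. During the last $L^{3/2}$ steps before $t^0$ we have $r(t)\ge1/3$ for large $L$. Equation~(\ref{A1}) then gives $\langle e^{|Z(t)|/24}\rangle\le C$ for all $t\ge(t^0-L)_+$. By Eq.~(\ref{A2}), $\langle T-t^0\rangle\le C$ uniformly in the budget.

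On any time window of fixed length around $t^0$ we have $r(t)\to1/2$. The walk on $\mathbb Z^2$ with constant $r=1/2$ has period two and is positive recurrent, by the argument for Eq.~(\ref{A2}). Let $t^e$ be the first even time not smaller than $t^0$. The laws of $Z(t^e-2n)$ are tight, uniformly in $n$ as $L\to\infty$. Taking first $L$ and then $n$ to infinity shows that $Z(t^e)$ converges to the stationary law of this walk on the even sublattice. Since $T$ is even, $T-t^e$ converges in law to the time needed to reach home from that stationary law. The Shannon entropy is bounded and continuous on distributions over the nonnegative integers with uniformly bounded mean. This proves the claim, and it also justifies the limit $\rho\to\infty$ for $S$.

\subsubsection{Higher dimensions}

The dependence on dimension was left open in Ref.~\cite{GR}. Consider the effective model on a torus of dimension $d\ge3$, with $\bar E=L^2$ and $g=h/[2d(1+\kappa)]^\mu$. Let $\gamma^{(d)}$ be the probability that a simple random walk on $\mathbb Z^d$ never returns. Then, for $b>0$,
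\begin{equation}\label{highd}
\eta\to\gamma^{(d)}\Phi\qquad\text{with}\quad u_0=\frac{2}{db}.
\end{equation}
The comparisons of $\Phi$ above carry over, and at $h=0$ the threshold becomes $\beta_c\simeq(e/d)\ln L$.

The proofs of Eqs.~(\ref{A1})--(\ref{B1}) apply with constants depending on $d$, and with $(\ln L/r_0)^d$ in Eq.~(\ref{A3}). Fix a small $\delta>0$ and consider the stage in which $r(t)\le\hat r=L^{-2/d-\delta}$. Its duration is deterministic for a given budget. For two times $t$ and $t+k$ in this stage, we apply Eq.~(\ref{B1}) to the last $\min(k,\lfloor\hat r^{-2}\rfloor)$ steps and obtain
\[
P[Z(t+k)=Z(t)]\le C\min(k,\hat r^{-2})^{-d/(2q)} .
\]
Choose $1<q<1+d\delta/2<d/2$. The sum of this bound over $K<k\le CL^2$ is at most $CK^{1-d/(2q)}+o(1)$. On the other hand, any $K$ given consecutive steps contain no return step with high probability. We count each site at its last visit in the stage, and let $L$ and then $K$ tend to infinity. The mean number of sites is $\gamma^{(d)}$ times the duration, up to $o(L^2)$.

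The next stage, until $r(t)$ exceeds $L^{-2/d+\delta}$, has at most $(2\delta/b+o(1))L^2$ steps. The rest of the trajectory adds $o(L^2)$ sites by Eq.~(\ref{A3}). The durations and the consumed energy are computed as for Eq.~(\ref{main}). Letting $\delta\to0$ and using $V\le\Delta E$ to average over $u$ gives Eq.~(\ref{highd}).

\subsection{The regime dominated by return}\label{S23}

We go back to the full two-dimensional model at any density $\rho\ge1$, with its fluctuating flows. The homes may be heterogeneous, subject to
\begin{equation}\label{homes}
\max_aM_a\le\rho L^{o(1)} .
\end{equation}
For every $h\ge0$ and $0\le b<1/2$ we show that
\begin{equation}\label{gain}
\frac{\eta_U}{\eta_D}\to\infty,\qquad
\frac{\eta_U}{\eta_D}=L^{2\min(b,1-b)+o(1)} .
\end{equation}
For fixed $\beta$ we show more precisely that
\begin{equation}\label{fixed}
c\,\frac{\ln^2L}{L^2}\le\eta_D\le C\,\frac{\ln^2L}{L^2},\qquad
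c\,\frac{\ln^3L}{L^2}\le\eta_U\le C\,\frac{\ln^3L}{L^2}.
\end{equation}
In the effective model Eq.~(\ref{gain}) holds for all $b<1$. There the gain is largest at $b=1/2$, where it is $L^{1+o(1)}$.

\subsubsection{A bound on congestion}

We first show that, for every sufficiently small $\theta>0$, with high probability
\begin{equation}\label{mild}
\tau_l(t)\le L^\theta\qquad\text{for all links and all }t\le3N,
\end{equation}
uniformly in budgets with $u_i\le2$. In the effective model this is immediate for any $b$. In the full model we must exclude a feedback in which traffic changes the drifts and the drifts concentrate the traffic.

Take $2\theta<1-2b$ and $n_0=\lfloor L^{2-2\theta}\rfloor$. Fix $1\le t\le3N$ and condition on the state at time $t_1=(t-n_0)_+$. Write $r_i=r_i(t_1)$, so that $r_i\ge L^{-2b-o(1)}$, and put $\ell_i=\min(\sqrt{t-t_1},1/r_i)$. Let $B_t$ be the event that $r_i(t')\le2r_i$ for all agents and all $t_1\le t'<t$.

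For each agent,
\begin{equation}\label{tail}
P\big(B_t,\ |Z_i(t)|>\ell_i\ln^2L\big)\le Ce^{-c\ln^2L}.
\end{equation}
If $\ell_i=1/r_i$, this follows from Eq.~(\ref{A1}), which applies because either $t_1=0$ or $t-t_1=n_0\ge8L/r_i$. If $\ell_i<1/r_i$, then $t_1=0$, since $n_0\ge r_i^{-2}$. In that case the agent starts from home, and Eq.~(\ref{tail}) follows from Eqs.~(\ref{gauss}) and (\ref{B1}) with cap $2r_i$.

Now fix $\zeta>0$, a site $a$, and $k$ distinct agents $j$ whose homes are at distances $z_j$ from $a$. We claim that
\begin{equation}\label{joint}
P(B_t,\ \text{all $k$ agents are at $a$ at time $t$})\le C\prod_j\frac{L^\zeta}{1+z_j^2},
\end{equation}
where $C$ depends on $k$ and $\zeta$. If some $z_j$ exceeds $\ell_j\ln^2L$, this follows from Eq.~(\ref{tail}). Otherwise, give agent $j$ the cap $2r_j$ during the last $\lfloor\ell_j^2\rfloor$ steps before $t$.

In the free process, consider the agent with the shortest window. Condition on the history before this window and on the steps of the other selected agents in their windows. This fixes the final positions of the others, while the chosen agent still performs a simple random walk. It ends at $a$ with probability at most $C\ell_j^{-2}$. Repeating the argument bounds the free probability by $C\prod_j\ell_j^{-2}$. By Eq.~(\ref{B1}), the left side of Eq.~(\ref{joint}) is at most $C\prod_j\ell_j^{-2/q}$. Since $\ell_j\le L$ and $1+z_j^2\le2\ell_j^2\ln^4L$, the claim follows for $q$ close to one.

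By Eq.~(\ref{homes}), the sum of $L^\zeta/(1+z_i^2)$ over all agents is at most $\rho L^{2\zeta}$ for large $L$. The $k$th factorial moment of the number of agents at $a$, restricted to $B_t$, is therefore at most $C(\rho L^{2\zeta})^k$. So the probability that $B_t$ holds and this number exceeds $\rho L^{3\zeta}$ is at most $CL^{-k\zeta}$. For $k>4/\zeta$, with high probability this happens at no site and no time $1\le t\le3N$.

Finally choose $3\mu\zeta<\theta$. Suppose that $t\le3N$ is the first time at which some site holds more than $\rho L^{3\zeta}$ agents. Then $t\ge1$, and all earlier costs are at most $1+hL^{3\mu\zeta}\le L^\theta$. Each agent has lost at most $L^{2-\theta}$ units of energy since $t_1$. Its return probability has therefore grown by a factor at most $e^{\beta L^{-\theta}}\le2$, so $B_t$ holds. This is the event just excluded, and Eq.~(\ref{mild}) follows.

\subsubsection{The gain in efficiency}

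Equation~(\ref{A3}) with $\sigma=0$ gives $\langle V\rangle\le Ce^{2\beta u}\ln^2L$ for a given budget. Using $V/\Delta E\le\min(1,V/(uN))$ and integrating over $u$, we get
\begin{equation}\label{upper}
\eta_D\le Ce^{2\beta}\frac{\ln^2L}{N},\qquad
\eta_U\le\min\Big(1,\ Ce^{4\beta}\frac{\ln^3L}{N}\Big).
\end{equation}

For the lower bounds take $\theta<1/4$ and an agent with $E(0)\ge L^{3/2}$. With high probability, Eq.~(\ref{mild}) holds and $T-t^0\le L^{1+\theta}$. Then $T\le3N$ and $\Delta E\le2E(0)$. Moreover, during the first $n_1=\lfloor E(0)L^{-2\theta}\rfloor\ge L$ steps the agent loses at most a fraction $L^{-\theta}$ of its energy. In this period it is active and
\[
r(t)\le\hat r\equiv\min(2r(0),1/2).
\]
It is thus enough to bound from below the range of the agent with cap $\hat r$.

Suppose first that $b>0$ and $u\ge1$. Put $n=\min(n_1,\lfloor\hat r^{-2}\rfloor)$, so that $n\to\infty$ and $n=o(N)$. With high probability, a simple random walk of $n$ steps does not wind around the torus and visits at least $n/\ln n$ sites. By Eq.~(\ref{B1}) the same is true of the capped agent. Hence $V\ge L^{\min(2bu,2-2\theta)-o(1)}$ with high probability. We use this for $u=1$ and for $u\ge2-\theta$, and let $\theta\to0$. Together with Eq.~(\ref{upper}), it gives
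\[
\eta_D=L^{-2(1-b)+o(1)},\qquad \eta_U=L^{-2(1-2b)_++o(1)},
\]
which proves Eq.~(\ref{gain}) for $b>0$.

For $b=0$ we need the logarithmic factors. Put $\ell=\lfloor\lambda\ln L/\hat r\rfloor$ and $m=\lceil\ell/\hat r\rceil$, where $\lambda$ is a small constant. Both are $L^{o(1)}$. Let $a'$ be any site within $\ell$ lattice steps of $a$. By Eqs.~(\ref{gauss}) and (\ref{B2}), a capped agent at $a$ reaches $a'$ within $m+1$ steps with probability at least
\[
c\,m^{-2}e^{-Cm\hat r^2-C\ell^2/m}\ge L^{-C\lambda-o(1)}\ge L^{-1/4},
\]
whatever the past. Call a trial from $a$ a window of $m+1$ steps that starts at the first visit to $a$ after the previous trial from $a$. The probability that, for some pair $(a,a')$, the first $\lceil L^{1/2}\rceil$ trials take place and all miss $a'$ is at most $N^2e^{-L^{1/4}}$.

Outside this event the agent visits at least $\ell^2$ sites in its first $L$ steps. Otherwise some site $a$ would be visited at least $L/\ell^2$ times, which gives more than $\lceil L^{1/2}\rceil$ completed trials. All sites within $\ell$ steps of $a$ would then be visited, and there are more than $\ell^2$ of them.

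We conclude that $V\ge ce^{2\beta u}\ln^2L$ with high probability, uniformly for $L^{-1/2}\le u\le2$. Therefore $\eta_D\ge ce^{2\beta}\ln^2L/N$ and
\begin{equation}\label{lower}
\eta_U\ge c\,\frac{\ln^2L}{N}\int_{L^{-1/2}}^2e^{2\beta u}\frac{du}u
\ge c\,(\ln L+e^{3\beta})\frac{\ln^2L}{N}.
\end{equation}
With Eq.~(\ref{upper}) this proves Eq.~(\ref{fixed}). It also gives $\eta_U/\eta_D=L^{o(1)}$ and
\[
\frac{\eta_U}{\eta_D}\ge c\,(e^{-2\beta}\ln L+e^{\beta})\ge c\,(\ln L)^{1/3},
\]
which completes the proof of Eq.~(\ref{gain}).

The two terms in Eq.~(\ref{lower}) have different origins. At fixed $\beta$ the gain comes from agents with small budgets, who stop before they have revisited their neighborhood too often. For $0<b<1$ it comes from agents with the largest budgets, whose territories are larger by a power of $L$.

\section{Conclusion}\label{S3}

We have derived the effect of energy variability that was observed numerically in Ref.~\cite{GR}, and found that it is unbounded in large systems. For any interaction strength and any fixed $\beta$, uniform budgets are more efficient than equal ones by a factor of order $\ln L$, provided the homes satisfy Eq.~(\ref{homes}). A crossing at a fixed value of $\beta$ is then a finite-size effect. Without interactions, the crossing occurs at $(e/d)\ln L$ in dimension $d\ge2$, and in two dimensions a suitable unequal distribution still helps up to $2\ln L$. In a dense homogeneous city, congestion restores the advantage of uniform budgets at large $\beta/\ln L$, and above a finite strength it removes the crossing altogether.

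Some questions remain open. Equation~(\ref{reduction}) holds for all homes and densities, but for $h>0$ we have evaluated it only in the dense homogeneous limit. At finite density and $h>0$, our comparison of the two distributions requires $b<1/2$ and Eq.~(\ref{homes}). We do not claim that the growth model used to place the homes in Ref.~\cite{GR} satisfies this condition. Finally, Eq.~(\ref{entropy}) shows that homogeneous mean flows give no reduction of entropy in a large system. If the reduction seen in the simulations persists as $L$ grows, it must involve fluctuations or heterogeneity of the traffic, whose effect on the return times we have not determined.

\end{document}
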